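\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lie}{\mathcal{L}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\sol}{\mathfrak{A}}
\newcommand{\dg}{$^\dagger$}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\arccot}{arccot}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A short proof of the classification of two-dimensional metrics\\ with exactly one essential projective vector field}
\author{Claude}
\date{Autonomous unpublished manuscript}

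\begin{document}
\maketitle

\begin{abstract}
Manno and Vollmer listed, up to local isometry, the two-dimensional metrics whose projective algebra is spanned by a single non-homothetic vector field. We give a short proof of this classification that needs neither computer algebra nor Matveev's list of projective classes. The ten families are confirmed. Several of the published parameter ranges are incorrect, and we determine the correct ones.
\end{abstract}

\begin{center}\footnotesize MSC classes: 53A20, 53A55, 53B10\end{center}

\section{Introduction}

Let $M$ be a connected surface and $g$ a smooth metric on it, of any signature.

\begin{definition}
We call two metrics \emph{projectively equivalent} when their unparametrized geodesics coincide, and a vector field \emph{projective} when its local flow permutes these curves. The projective vector fields make up the Lie algebra $\pp(g)$. Such a field $w$ is a \emph{homothety} if $\lie_wg$ is a constant multiple of $g$, and \emph{essential} otherwise.
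\end{definition}

\begin{problem}[Lie \cite{Lie}]
Describe locally the metrics with $\pp(g)\neq0$.
\end{problem}

Lie himself described the metrics with a homothety. Those with $\dim\pp(g)\ge2$ were classified in \cite{BMM} near generic points, and recently in \cite{MMS} near the remaining ones. When $\pp(g)$ is spanned by one essential field, Matveev \cite{Mat} found the projective classes, and Manno and Vollmer went on to a list of ten families of normal forms up to isometry \cite[Theorem~4]{MV}. We reprove this last result, including the part due to Matveev, by an argument that can be checked by hand. Some parameter ranges in \cite{MV} need correction, so our Theorem~\ref{thm:main} is not verbatim the published statement. Remark~\ref{rem:changes} explains the changes.

All considerations are local, and ``almost every point'' refers to an open dense set. We say that $g$ \emph{has no Killing field} if it has no non-zero one on any open set. For an invertible self-adjoint $(1,1)$-tensor $L$ put
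\[
 g_L=\frac{gL^{-1}}{\det L}.
\]
The only classification result we rely on is Dini's theorem in arbitrary signature.

\begin{proposition}[{\cite{Dini}; \cite[Theorem A, Remarks 1 and 2]{BMP}; \cite[\S1.1]{Mat}}]\label{prop:dini}
Let $g$ have no Killing field, and let $\bar g$ be projectively equivalent but not proportional to $g$. Near almost every point, a constant multiple of $\bar g$ equals $g_L$, where in suitable coordinates $(g,L)$ has one of three types:
\[
\begin{array}{lll}
\text{A (Liouville)} & g=(X(x)-Y(y))(dx^2\pm dy^2), & L=\diag(X,Y);\\[2pt]
\text{B (complex Liouville)} & g=(X(z)-\overline{X(z)})(dz^2-d\bar z^2), & L=\diag(X,\bar X);\\[2pt]
\text{C (Jordan block)} & g=(x+\Upsilon(y))\,dx\,dy, & L=y+(x+\Upsilon)\,\partial_x\otimes dy.
\end{array}
\]
In type B the function $X$ is holomorphic. Conversely, $g$ and $g_L$ are projectively equivalent for all such data.
\end{proposition}

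Here and below, a scalar added to a $(1,1)$-tensor stands for that multiple of the identity.

\paragraph{Structure of the paper.}
The rest of this section collects standard facts. Section~\ref{sec:lie} reviews the known proof and states our two theorems. Theorem~\ref{thm:models} is proved in Section~\ref{sec:models}. Section~\ref{sec:pencils} reduces the existence of a projective vector field to one first-order ODE, and Section~\ref{sec:main} deduces Theorem~\ref{thm:main}.

\subsection{Liouville tensors, degree of mobility and Killing fields}

The \emph{Liouville tensor} of $g$ is the weighted tensor $a=g/|\det g|^{2/3}$. It determines $g=a/(\det a)^2$.

\begin{proposition}[{\cite{Liou,BMM,EM}; see \cite[\S2.1]{Mat}}]\label{prop:linear}
The Liouville tensors of the metrics projectively equivalent to $g$ are the non-degenerate solutions of a linear PDE system of finite type, which depends only on the unparametrized geodesics. Its solution space $\sol$ has dimension at most $6$, and a solution that vanishes on an open set is zero. A symmetric weighted tensor $\hat a$ lies in $\sol$ if and only if the quadratic form $|\det g|^{2/3}\hat a$ is an integral of the geodesic flow of $g$.
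\end{proposition}

The number $\dim\sol$ is the \emph{degree of mobility}. We call a two-dimensional subspace of $\sol$ a \emph{pencil}. Each solution can be written as $aL^*$, where $L^*=\tr L-L$. Then $L$ is called a \emph{Benenti tensor} of $g$, and where $L$ is invertible the metric belonging to $aL^*$ is $g_L$.

The equations for Killing and projective fields are of finite type too. If $g$ is real analytic, the solutions of all these linear systems are therefore analytic, and the solution spaces for the holomorphic extension of $g$ are the complexifications of the real ones. Proposition~\ref{prop:linear} and the last assertion of Proposition~\ref{prop:dini} rest on differential identities. They hold for holomorphic metrics as well, with absolute values dropped and branches chosen. A proper complex analytic subset meets the real plane in a nowhere dense set, so generic points can always be taken real.

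The next lemma is essentially contained in \cite{Kneb} and \cite[Lemmas 2 and 3]{Mat}.

\begin{lemma}\label{lem:killing}
\textup{(i)} A metric has no Killing field if and only if no local solution has rank one on an open set. In particular, this property is shared by projectively equivalent metrics.

\textup{(ii)} A holomorphic or real analytic metric with no Killing field has $\dim\pp(g)\le1$.
\end{lemma}

\begin{proof}
(i) Killing fields are the same as linear integrals. Locally and up to sign, the quadratic integrals of rank one are the squares of the non-vanishing linear integrals.

(ii) We may assume $g$ holomorphic. Projective fields act on $\sol$ by the Lie derivative. Given two independent ones, some non-trivial complex combination $v$ has $\det(\lie_v|_\sol)=0$, so $\lie_v\hat a=0$ for some $\hat a\ne0$. By (i), $\hat a$ defines a metric on an open set. There $v$ is a Killing field, contradicting (i).
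\end{proof}

\subsection{Action of a projective vector field on a pencil}

A vector field $w$ preserves the pencil $\langle a,aL^*\rangle$ when, for some constants,
\[
 \lie_wa=a(\alpha L+\beta)^*,\qquad \lie_w(aL^*)=a(\gamma L+\delta)^*.
\]
Such a field is projective, since its flow takes $g$ to projectively equivalent metrics. Note that $\lie_wa=aN$ is equivalent to $\lie_wg=g(N-2\tr N)$. Put $q(t)=\gamma t+\delta-t(\alpha t+\beta)=q_2t^2+q_1t+q_0$ and $c=3q_1+3\beta$. By the Leibniz rule the two conditions become
\begin{equation}\label{eq:system}
 \lie_wL=q(L),\qquad \lie_wg=g\,(q_2L+q_2\tr L+3q_1-c).
\end{equation}
In particular, $w$ is essential for $g$ exactly when $q_2\ne0$.

\section{Lie's Problem}\label{sec:lie}

\subsection{State of the art}

The known proof has three stages. First, \cite{Mat} integrates nine PDE systems, one for each type in Proposition~\ref{prop:dini} and each real Jordan form of $\lie_w$ on an invariant pencil. Next, \cite[\S\S3--4]{MV} determines which of the resulting classes have degree of mobility $3$ and which have a Killing field. This takes two series of determinant computations, aided by computer algebra. Finally, \cite[\S6]{MV} examines the possible coordinate changes in each of ten cases. The sequel \cite{MV2} discusses the resulting list further. We know of no other proof.

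Here the first stage becomes the ODE \eqref{eq:ode}, which is the same for all three types. The second becomes a study of the single linear equation \eqref{eq:darboux}. The third becomes a comparison of constants, because we use coordinates that are determined by the metric itself.

Several ingredients are borrowed. Invariant pencils are the basic tool of \cite{Mat}. The first equation in \eqref{eq:system} goes back to Solodovnikov \cite{Sol}; see \cite[\S3]{MV3}. Taking the eigenvalues of $L$ as coordinates and integrating such equations for the coefficients of $g$ is done, for instance, in \cite{BMR}. Equation \eqref{eq:darboux} is due to Darboux \cite{Dar}, and Koenigs \cite{Koe} already studied its solutions through their singularities. The formulas of the ten families are from \cite{MV}. The exceptional parameter values and the integral $Q_3$ below were found in \cite{Mat,MV}, and the substitutions for case (ii) in Section~\ref{sec:exceptional} in \cite[\S5.1]{MV}. We derive or verify all of these.

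\subsection{Main results}

A special role is played by $g_*=(x+y^2)\,dx\,dy$ and the quadratic forms
\begin{gather*}
 Q_1=dx\,dy,\qquad Q_2=-2y\,dx\,dy+(x+y^2)\,dy^2,\\
 Q_3=9(x+y^2)\,dx^2-4y(9x+y^2)\,dx\,dy+12x(x+y^2)\,dy^2.
\end{gather*}
Over $\CC$, every projective class that concerns us contains one of four \emph{models}:
\[
\begin{array}{ll}
\text{(a)}\quad (u^\xi-Hv^\xi)(du^2-dv^2),\ \ H\neq0,\qquad & \text{(c)}\quad (s+t^{1/\xi})\,ds\,dt,\\[3pt]
\text{(b)}\quad (\log u-\log v+H)(du^2-dv^2), & \text{(d)}\quad (s+e^t)\,ds\,dt.
\end{array}
\]
Here $H,\xi\in\CC$ and $\re(1/\xi)\ge\frac14$.

\begin{theorem}\label{thm:models}
The following hold near a generic point.
\begin{enumerate}
\item[(i)] Models (a) and (c) with $\xi=1$, and (a) with $(\xi,H)=(2,1)$ or $(4,1)$, have a Killing field.
\item[(ii)] Model (c) with $\xi=\frac12$, and (a) with $(\xi,H)=(2,4)$, $(2,\frac14)$ or $(3,\pm1)$, are projectively equivalent to $g_*$ in suitable coordinates. The metric $g_*$ has no Killing field, and its space $\sol$ has the basis $a_i=(x+y^2)^{-1/3}Q_i$, $i=1,2,3$.
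\item[(iii)] All other models have degree of mobility $2$ and no Killing field.
\end{enumerate}
\end{theorem}

We call the parameter values in (i) and (ii) \emph{exceptional}.

In the main theorem, unless restricted further,
\[
 \kappa\in\R\setminus\{0\},\quad h\in\R,\quad \varepsilon,\varrho\in\{\pm1\},\quad \xi\in(0,1)\cup(1,4],\quad \lambda\ge0,\quad C=e^{i\varphi}.
\]
Each formula is taken on the set where it defines a metric, within the stated domain. A dagger marks the conditions that differ from \cite{MV}.

\begin{theorem}\label{thm:main}
Suppose that $\pp(g)$ is spanned by an essential field and that $\dim\pp(g|_U)=1$ for every connected open $U\ne\emptyset$. Then near almost every point $g$ takes one of the forms below in suitable coordinates. Conversely, every listed metric has these properties on each component of its domain. No two different entries of the list have isometric open subsets.

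\medskip\noindent\textbf{(A) Liouville case.}
\begin{enumerate}
\item[(A.1)] $\displaystyle g=\kappa\,\frac{e^{\xi x}-he^{\xi y}}{(1+\varrho e^{\xi x})(1+\varrho he^{\xi y})}\left(\frac{e^{2x}dx^2}{1+\varrho e^{\xi x}}+\varepsilon\,\frac{e^{2y}dy^2}{1+\varrho he^{\xi y}}\right)$, \ $|h|\ge1$.

Excluded are $h\in\{-\varepsilon,-4\varepsilon\}$ for $\xi=2$, $(|h|,\varepsilon)=(1,-1)$ for $\xi=3$, and $h=1$ for $\xi=4$. If $h=-1$ then $\varrho=1$. If $h=\varepsilon=1$ then $\kappa>0$.

\dg For $\xi=4$: if $\varrho=1$ then $\kappa>0$, and if $\varrho=-1$ and $h<0$ then $\varepsilon=1$.

\item[(A.2)] $\displaystyle g=\kappa\,\frac{y-x}{xy}\left(\frac{e^{-3x}dx^2}{x}+h\,\frac{e^{-3y}dy^2}{y}\right)$, \ $|h|\ge1$. If $h=1$ then $\kappa>0$.

\item[(A.3)] $\displaystyle g=\kappa\,\frac{\sin(y-x)}{\sin(x+\theta)\sin(y+\theta)}\left(\frac{e^{-3\lambda x}dx^2}{\sin(x+\theta)}+h\,\frac{e^{-3\lambda y}dy^2}{\sin(y+\theta)}\right)$.

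For $\lambda>0$: $\kappa=1$, $\theta\in[0,2\pi)$ and \dg$e^{-3\lambda\pi}\le-h\le1$, with $\theta<\pi$ if $|h|=e^{-3\lambda\pi}$.

For $\lambda=0$: $\kappa>0$, $\theta=0$ and \dg$0<h<1$.
\end{enumerate}

\noindent\textbf{(B) Complex Liouville case.}
\begin{enumerate}
\item[(B.4)] $\displaystyle g=\kappa\,\frac{Z-\bar Z}{|1+Z|^2}\left(\frac{dz^2}{1+Z}-\frac{d\bar z^2}{1+\bar Z}\right)$, \ $Z=Cz^\xi$.

Excluded are $C^2=1$ for $\xi=2$, and $C^4=1$ for $\xi=3$.

\dg The domain is the sector $0<\varphi+\xi\arg z<\pi$ of the Riemann surface of $\log z$, with $\varphi\in[0,\pi\xi/2)$ for $\xi<4$ and $\varphi\in(0,\pi)$ for $\xi=4$.

\item[(B.5)] $\displaystyle g=\kappa\,\frac{\bar z-z}{z\bar z}\left(\frac{Ce^{-3z}dz^2}{z}-\frac{\bar Ce^{-3\bar z}d\bar z^2}{\bar z}\right)$ on \dg$\im z>0$, with $\varphi\in[0,\pi)$.

\item[(B.6)] $\displaystyle g=\kappa\,\frac{\sin(\bar z-z)}{|\sin(z+\theta)|^2}\left(\frac{Ce^{-3\lambda z}dz^2}{\sin(z+\theta)}-\frac{\bar Ce^{-3\lambda\bar z}d\bar z^2}{\sin(\bar z+\theta)}\right)$ on \dg$\im z>0$.

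For $\lambda>0$: $\kappa=1$, $\theta\in[0,2\pi)$ and $\varphi\in[0,\pi)$.

For $\lambda=0$: $\kappa>0$, $\theta=0$ and \dg$\varphi\in(0,\pi/2)$.
\end{enumerate}

\noindent\textbf{(C) Jordan block case.}
\begin{enumerate}
\item[(C.7)] $\displaystyle g=\kappa\left(-2\,\frac{x+y^{1/\xi}}{(y-\varrho)^3}\,dx\,dy+\frac{(x+y^{1/\xi})^2}{(y-\varrho)^4}\,dy^2\right)$ on $y>0$, with $\xi\ne\frac12$.

\dg If $\xi=4$ and $\varrho=-1$ then $\kappa>0$.

\item[(C.8)] $g=\kappa\,(x+\Upsilon(y))\,dx\,dy$, where $\Upsilon$ is a fixed primitive of $e^{3/(2y)}|y|^{-3/2}$.

\item[(C.9)] $g=\kappa\,(x+\Upsilon(y))\,dx\,dy$, where $\Upsilon$ is a fixed primitive of $e^{-\frac32\lambda\arctan y}(1+y^2)^{-3/4}$.

For $\lambda=0$: $\kappa>0$. \dg For $\lambda>0$: any $\kappa\ne0$.

\item[(C.10)] $g=(x+y^2)\,Q/(\det Q)^2$ on $y>0$, where \dg$Q=\cos\varphi\;Q_1+\sin\varphi\;Q_2+\cot\theta\;Q_3$.

Here $\theta\in(0,\pi)$ and $\varphi\in[0,2\pi)$, with $\varphi\notin\frac\pi2\Z$ if $\theta=\frac\pi2$.
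\end{enumerate}

\noindent The algebra $\pp(g)$ is spanned by $\partial_x+\partial_y$ in (A), by \dg$z\partial_z+\bar z\partial_{\bar z}$ in (B.4), by $\partial_z+\partial_{\bar z}$ in (B.5) and (B.6), by $x\partial_x+\xi y\partial_y$ in (C.7), and by $2x\partial_x+y\partial_y$ in (C.10). In (C.8) and (C.9), respectively, it is spanned by
\[
 \left(\tfrac{y-3}{2}(x+\Upsilon)-y^2\Upsilon'\right)\partial_x+y^2\partial_y,\qquad
 \left(\tfrac{y-3\lambda}{2}(x+\Upsilon)-(1+y^2)\Upsilon'\right)\partial_x+(1+y^2)\partial_y.
\]
\end{theorem}

\begin{remark}\label{rem:changes}
With the ranges printed in \cite[Theorem 4]{MV}, the list has both repetitions and omissions.
\begin{enumerate}
\item For $\xi=4$ an identification is missed. For example, in (A.1) with $\varrho=1$ and $h>1$, the map $(x,y)\mapsto(-x,-y-\frac12\log h)$ turns $\kappa$ into $-\kappa$.
\item In (A.3) the printed range is $|h|\le e^{-3\lambda\pi}$. The map $y\mapsto y+\pi$ turns $h$ into $-e^{-3\lambda\pi}h$, which lies in the same range.
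\item In type B the domains must be restricted. In (B.5), for example, $z\mapsto\bar z$ turns $(\kappa,\varphi)$ into $(-\kappa,\pi-\varphi)$. We fix a domain for each family and give the matching range of $\varphi$.
\item In (C.9) with $\lambda>0$, only a bounded interval of positive $\kappa$ is listed. Section~\ref{sec:two} shows that all $\kappa\ne0$ give different metrics.
\item In (C.10) the coefficients of $Q=\sum K_iQ_i$ are taken from a sphere, up to a rescaling of the $Q_i$. By Section~\ref{sec:three}, $K_2^2K_3$ is an isometry invariant that takes every real value. No compact set can therefore contain all normal forms, and we use a cylinder.
\end{enumerate}
\end{remark}

\section{Proof of Theorem~\ref{thm:models}}\label{sec:models}

\subsection{Method}

Write the metric as $\Lambda\,ds\,dt$. The function $Sp_s^2+Tp_t^2-Rp_sp_t/\Lambda$ Poisson commutes with $p_sp_t/\Lambda$ if and only if $S=S(s)$, $T=T(t)$ and
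\begin{equation}\label{eq:R}
 R_t=2S\Lambda_s+S'\Lambda,\qquad R_s=2T\Lambda_t+T'\Lambda.
\end{equation}
The corresponding element of $\sol$ is a constant multiple of $\Lambda^{-1/3}(\Lambda T\,ds^2-R\,ds\,dt+\Lambda S\,dt^2)$. Equations \eqref{eq:R} determine $R$ up to a constant, and they are solvable exactly when
\begin{equation}\label{eq:darboux}
 2S\Lambda_{ss}+3S'\Lambda_s+S''\Lambda=2T\Lambda_{tt}+3T'\Lambda_t+T''\Lambda.
\end{equation}
Each model carries the pencil given by Proposition~\ref{prop:dini}. This pencil has no element of rank one, because the eigenvalues of $L$ are not constant. By Lemma~\ref{lem:killing}, degree of mobility $2$ thus already rules out Killing fields. For (iii) it suffices to show that \eqref{eq:darboux} has no solutions beyond those of the pencil.

\subsection{Models (c) and (d)}

Here $\Lambda=s+\Upsilon(t)$ with $\phi=\Upsilon'\neq0$, and \eqref{eq:darboux} reads
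\begin{equation}\label{eq:jordan}
 3S'+(S''-T'')(s+\Upsilon)=2T\phi'+3T'\phi.
\end{equation}
Applying $\partial_s\partial_t$ gives $S'''\phi=T'''$, so $S'''$ is constant. Then $\partial_s^2$ gives $S'''=0$, and $\partial_s$ gives $4S''=T''$. Hence $T=T_0+T_1t+T_2t^2$, and $\partial_t$ gives
\[
 2T\phi''+5T'\phi'+\tfrac{15}4T''\phi=0.
\]
For $\phi=e^t$ the leading coefficient shows that $T=0$. For $\phi$ proportional to $t^\nu$, where $\nu=1/\xi-1$, we get
\[
 \nu(\nu-1)\,T_0=\nu(2\nu+3)\,T_1=(2\nu+3)(2\nu+5)\,T_2=0.
\]
As $\re\nu\ge-\frac34$, again $T=0$ unless $\xi=1$ or $\xi=\frac12$. By \eqref{eq:jordan}, $T$ determines $S$ up to a constant. So the degree of mobility is $2$ in all non-exceptional cases.

For $\xi=\frac12$ the model is $g_*$, with $(s,t)=(x,y)$. Now $T$ is constant, so $\dim\sol\le3$. The triples
\[
 (S,T,R)=(0,0,-1),\quad(1,0,2y),\quad(12x,\,9,\,36xy+4y^3)
\]
satisfy \eqref{eq:R} and give $a_1,a_2,a_3$. The polynomial $\det\sum K_iQ_i$ contains the term $108K_3^2x^3$, and for $K_3=0$ it equals $-\frac14(K_1-2K_2y)^2$. So no solution has rank one on an open set, and $g_*$ has no Killing field.

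\subsection{Models (a) and (b)}

Put $u=s+t$ and $v=s-t$, so that $\Lambda=U(u)-V(v)$ up to a constant factor. The function $D=S(s)-T(t)$ satisfies $D_{uu}=D_{vv}$, and \eqref{eq:darboux} becomes
\begin{equation}\label{eq:D}
 U''D+3U'D_u+2UD_{uu}=V''D+3V'D_v+2VD_{vv}.
\end{equation}
The integrals with $D=0$ have $S=T=\mathrm{const}$ and form the pencil. Assume that there are others.

Since $\Lambda$ is homogeneous, the Euler operator $s\partial_s+t\partial_t=u\partial_u+v\partial_v$ acts on the finite-dimensional space of solutions $D$. Take an eigenvector $D\neq0$, with eigenvalue $m\in\CC$. Then $S'$ and $T'$ are constant multiples of $s^{m-1}$ and $t^{m-1}$. So $D$ continues analytically along every path avoiding $st=0$, and \eqref{eq:D} persists along paths that also avoid $uv=0$. We continue to a neighbourhood of $(u,v)=(1,0)$. There
\[
 D=\sum_{j\ge0}d_j\,u^{m-j}v^j,
\]
and the left side of \eqref{eq:D} is holomorphic across $v=0$. Hence so is the right side.

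In model (b) the right side is $-D/v^2+3D_v/v+2D_{vv}\log v$. The logarithm forces $D_{vv}=0$. What remains is $-d_0u^m/v^2+2d_1u^{m-1}/v$, so $D=0$, a contradiction.

In model (a) put $P(k)=(\xi+2k)(\xi+k-1)$. Then \eqref{eq:D} reads
\[
 \sum_jP(m-j)\,d_j\,u^{m-j+\xi-2}v^j=Hv^{\xi-2}\sum_jP(j)\,d_j\,u^{m-j}v^j.
\]
If $\xi\notin\Z$, the sum on the right must vanish while no $P(j)$ does, and again $D=0$. So $\xi\in\{1,2,3,4\}$. The value $\xi=1$ is exceptional, so let $n=\xi-2\in\{0,1,2\}$. Then $P(j)>0$ for $j\ge0$. Comparing coefficients here and in $D_{uu}=D_{vv}$ gives
\begin{equation}\label{eq:rec}
 P(m-j-n)\,d_{j+n}=HP(j)\,d_j,\qquad (j+1)(j+2)\,d_{j+2}=(m-j)(m-j-1)\,d_j.
\end{equation}
In particular, $d_j\ne0$ implies $d_{j+n}\ne0$.

Suppose infinitely many $d_j$ are non-zero. Along these indices $d_{j+n}/d_j\to H$ and $d_{j+2}/d_j\to1$. Hence $H=1$ if $\xi=2$ or $4$, and $H^2=1$ if $\xi=3$.

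Otherwise $n=0$, that is, $\xi=2$. If $J$ is the last index with $d_J\ne0$, the second recursion gives $m\in\{J,J+1\}$, so $D$ is a polynomial. The first gives $H=\big(\frac{m-j+1}{j+1}\big)^2$ whenever $d_j\neq0$. This expression is strictly decreasing for $0\le j\le m$, so $D$ is a monomial. As $D_{uu}=D_{vv}$, it is a multiple of $1$, $u$, $v$ or $uv$. Hence $H\in\{1,4,\frac14\}$.

In every case the parameters are exceptional, which proves (iii).

\subsection{The exceptional values}\label{sec:exceptional}

For $\xi=1$ the function $\Lambda$ is linear, so some translation is an isometry. For $(\xi,H)=(2,1)$ and $(4,1)$ the metric is a constant multiple of $d(s^2)\,d(t^2)$ and of $(s^2+t^2)\,d(s^2)\,d(t^2)$, and the same applies in the coordinates $s^2,t^2$. This proves (i).

The maps $v\mapsto-v$ and $u\leftrightarrow v$ reduce the rest of (ii) to $(\xi,H)=(3,1)$ and $(2,4)$. In the first case $u^3-v^3=2t(t^2+3s^2)$, and the metric is a multiple of $g_*$ with $x=t^2$, $y=\sqrt3\,s$. In the second put $y=v/u^2$ and $3x=y^2-u^{-2}$. Then
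\[
 dy=y\Big(\frac{dv}v-\frac{2\,du}u\Big),\qquad 2y\,dx-(x+y^2)\,dy=\frac{y}{3u^2}\Big(\frac{dv}v+\frac{2\,du}u\Big).
\]
So the metric belonging to $a_2$ is
\[
 \frac{x+y^2}{y^4}\,Q_2=-\frac{16}9\Big(\frac1{4v^2}-\frac1{u^2}\Big)\Big(\frac{du^2}{u^2}-\frac{dv^2}{4v^2}\Big).
\]
This is a multiple of $g_L$ for the model, with $L=\diag(u^2,4v^2)$. \qed

\section{Invariant pencils}\label{sec:pencils}

\subsection{Eigenvalues as coordinates}

Let $(g,L)$ be as in Proposition~\ref{prop:dini}. None of $X,Y,\Upsilon$ is constant on an open set, since a coordinate field would then be Killing. Near almost every point we can therefore write
\begin{align}
 \text{types A, B:}\quad & g=(X-Y)\Big(\frac{dX^2}{F(X)}-\frac{dY^2}{G(Y)}\Big), && L=\diag(X,Y),\label{eq:AB}\\
 \text{type C:}\quad & g=\sgn(F)\;r\,\big(dr-|F(Y)|^{-1/2}dY\big)\,dY, && L=Y+r\,\partial_r\otimes dY.\label{eq:C}
\end{align}
In type B, $Y=\bar X$, $F$ is holomorphic and $G(Y)=\overline{F(X)}$. In type C, $Y=y$, $r=\pm(x+\Upsilon)$ and $F=(\Upsilon')^{-2}$; we also allow $F<0$, which replaces $g$ by $-g$. Conversely, for any non-vanishing $F,G$ these formulas give a metric with a Benenti tensor.

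The function $F$ transforms like a binary cubic, in the following sense.

\begin{lemma}\label{lem:cubic}
The pair $(g,L)$ determines the coordinates and the functions $F,G$ in \eqref{eq:AB} and \eqref{eq:C}, up to the order of the eigenvalues. The following pairs have the same form as $(g,L)$, with $F$ replaced by $\tilde F$ and $G$ changed likewise:
\[
 (g,\alpha L+\beta):\ \tilde F(\alpha t+\beta)=\alpha^3F(t);\qquad
 (g_L,-L^{-1}):\ \tilde F(-1/t)=F(t)/t^3;\qquad
 (\kappa g,L):\ \tilde F=F/\kappa.
\]
\end{lemma}

\begin{proof}
For \eqref{eq:AB} both claims follow by substitution. For \eqref{eq:C} we have
\begin{equation}\label{eq:nil}
 g\,(L-Y)=\tfrac12\sgn(F)\,r^2\,dY^2.
\end{equation}
This determines $\sgn F$ and $r^2$. Then $g$ determines $r|F|^{-1/2}$, and hence $r$ and $F$. It also gives $g_L=Y^{-3}g-\frac12\sgn(F)Y^{-4}r^2dY^2$. The three rules follow on taking $\alpha|\alpha|^{-3/2}r$, $|Y|^{-1/2}r$ and $|\kappa|^{1/2}r$, respectively, as the new coordinate $r$.
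\end{proof}

\subsection{The differential equation}

\begin{lemma}\label{lem:ode}
For the pairs \eqref{eq:AB} and \eqref{eq:C}, system \eqref{eq:system} holds if and only if $F$ and $G$ satisfy
\begin{equation}\label{eq:ode}
 q(t)\,F'(t)=\ell(t)\,F(t),\qquad \ell(t)=3q_2t+c,
\end{equation}
and $w=q(X)\partial_X+q(Y)\partial_Y$, respectively $w=q(Y)\partial_Y+(q'-\frac12\ell)(Y)\,r\partial_r$. If $w\ne0$ then $q\ne0$.
\end{lemma}

\begin{proof}
For \eqref{eq:AB}, the first equation of \eqref{eq:system} is equivalent to the formula for $w$. The $dX^2$-component of the second is
\[
 \frac{q(X)-q(Y)}{X-Y}+2q'(X)-q(X)\frac{F'(X)}{F(X)}=q_2(2X+Y)+3q_1-c,
\]
which is \eqref{eq:ode}. The $dY^2$-component gives \eqref{eq:ode} for $G$, and the mixed component is trivial.

For \eqref{eq:C}, the first equation says that $w(Y)=q(Y)$ and $[w,r\partial_r]=0$. Thus $w=q\,\partial_Y+b(Y)\,r\partial_r$. By \eqref{eq:nil}, the coefficients of $r\,dr\,dY$, $r^2dY^2$ and $r\,dY^2$ in the second equation give
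\[
 2b+q'=3q'-\ell,\qquad b'=\tfrac12q_2,\qquad b+2q'-\frac{qF'}{2F}=3q'-\ell.
\]
The first of these says $b=q'-\frac12\ell$ and implies the second. The third is then \eqref{eq:ode}.

Finally, $q=0$ forces $\ell=0$ and hence $w=0$.
\end{proof}

\begin{lemma}\label{lem:normal}
Suppose that $w$ is essential for $g$. After a change $L\mapsto\alpha L+\beta$ we have $F=f/A$ and $G=f/B$ near almost every point, where $A,B$ are non-zero constants and $f$ belongs to one of three classes:
\[
\begin{array}{llll}
\textup{(I)} & f=(1-t)^3\,\big|\frac t{1-t}\big|^p, & f'/f=\frac pt+\frac{3-p}{t-1}, & p=2-\frac2\xi,\ \ 0<\xi\le4;\\[4pt]
\textup{(II)} & f=t^3e^{3/t}, & f'/f=\frac3t-\frac3{t^2};\\[4pt]
\textup{(III)} & f=(1+t^2)^{3/2}e^{3\lambda\arccot t}, & f'/f=\frac{3(t-\lambda)}{1+t^2}, & \lambda\ge0.
\end{array}
\]
Apart from $\xi=1$, the function $f$ is unique. So is the change of $L$, except for $L\mapsto1-L$ in \textup{(I)} with $\xi=4$, and $L\mapsto-L$ in \textup{(III)} with $\lambda=0$.
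\end{lemma}

Here $\arccot$ takes values in $(0,\pi)$, and in type C there is only the constant $A$. In type B we continue $f$ analytically to the two half-planes, from $(0,1)$ in class (I) and from $\R$ in class (III). In the latter case we omit the slits $\pm i[1,\infty)$. Then $B=\bar A$.

\begin{proof}
By Lemma~\ref{lem:cubic}, the change acts on the form $dF/F=\ell\,dt/q$ as an affine substitution in $t$. Since $q_2\ne0$, the residues at the finite poles add up to $3$.

Two real poles can be placed at $0$ and $1$ so that the residue $p$ at $0$ is at most $\frac32$. This can be done in only one way unless $p=\frac32$. A single simple pole gives (I) with $p=0$. A double pole can be placed at $0$, and a unique scaling gives (II). Non-real poles can be placed at $\pm i$, and the remaining substitution $t\mapsto-t$ reverses the sign of $\lambda$.
\end{proof}

\begin{lemma}\label{lem:reduce}
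In the situation of Lemma~\ref{lem:normal}, the complexified pencil contains a model. In types A and B this is (b) for class \textup{(II)} and (a) otherwise. In type C it is (d) for class \textup{(II)} and (c) otherwise. In class \textup{(I)} the model has the same $\xi$. In class \textup{(III)} it has $\xi=4/(1+3i\lambda)$, and $H=(A/B)^2$ if $\lambda=0$.
\end{lemma}

\begin{proof}
The metric is analytic, and the rules of Lemma~\ref{lem:cubic} hold over $\CC$ with signs and absolute values dropped. In class (III),
\[
 f=(t-i)^3\Big(\frac{t+i}{t-i}\Big)^p,\qquad p=\tfrac32(1-i\lambda)=2-\tfrac2\xi.
\]
Use the rules to pass to the variable $\frac t{1-t}$, $-\frac1t$ or $\frac{t+i}{t-i}$, according to the class. This replaces $f$ by a constant multiple of $t^p$, $e^{-3t}$ or $t^p$.

In types A and B, define $u,v$ by $du^2=dX^2/F$ and $dv^2=dY^2/G$. If $F=t^p/A$ we can take $u=\xi\sqrt A\,X^{1/\xi}$. If $F=e^{-3t}/A$ we can take $X=\frac23\log u+\mathrm{const}$. This gives (a) or (b) up to a constant factor, and also the stated value of $H$.

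In type C the metric is $(x+\Upsilon)\,dx\,dY$ with $\Upsilon'=F^{-1/2}$. We can take $\Upsilon$ proportional to $Y^{1/\xi}$ or $e^{3Y/2}$, and rescaling gives (c) or (d).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{Reduction to degree of mobility 2 or 3}\label{sec:reduction}

Let $g$ satisfy the hypothesis, and let $w$ span $\pp(g)$. The solutions $a$ and $\lie_wa$ are linearly independent, and by Proposition~\ref{prop:linear} they remain so on every open set. Hence $w$ is essential on every open set, and $g$ has no Killing field.

Like every endomorphism of a real vector space of finite dimension at least two, $\lie_w$ has a two-dimensional invariant subspace $\mathcal P\subset\sol$. By Lemma~\ref{lem:killing}, each non-zero element of $\mathcal P$ defines a metric almost everywhere, so Section~\ref{sec:pencils} applies. Lemma~\ref{lem:ode} gives $q\ne0$, which means that $\lie_w$ is not scalar on $\mathcal P$. So $w$ is essential for some metric of $\mathcal P$, and by Lemma~\ref{lem:reduce} the complexification of $\mathcal P$ contains a model.

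Case (i) of Theorem~\ref{thm:models} is impossible by Lemma~\ref{lem:killing}. We treat cases (ii) and (iii) in turn. They cannot contain isometric metrics, because the degrees of mobility differ.

\subsection{Degree of mobility 3: the normal forms (C.10)}\label{sec:three}

Let $\tau_k(x,y)=(k^2x,ky)$, $k>0$, be the flow of $w_*=2x\partial_x+y\partial_y$. It multiplies $Q_1,Q_2,Q_3$ by $k^3,k^4,k^6$. The factor $(x+y^2)^{-1/3}$ contributes $k^{-2/3}$, and the weight of a Liouville tensor contributes $k^{-4}$. Hence
\begin{equation}\label{eq:weights}
 \tau_k^*\sum K_ia_i=k^{-5/3}K_1a_1+k^{-2/3}K_2a_2+k^{4/3}K_3a_3.
\end{equation}

In case (ii), $g$ is projectively equivalent to $g_*$ over $\CC$. We first show that this holds over $\R$. By Lemma~\ref{lem:killing}, $w$ is a complex multiple of $w_*$. By \eqref{eq:weights}, the eigenvalues of the real operator $\lie_w$ have distinct moduli, so they are real. Thus $\langle a_1,a_2\rangle$ is the complexification of a real invariant pencil. It has type C, since its Benenti tensors have a double eigenvalue.

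Take this pencil as $\mathcal P$. Its model has degree of mobility $3$ and no Killing field, so it is (c) with $\xi=\frac12$. The class is therefore (I), where the change of variable in Lemma~\ref{lem:reduce} is real. So $\mathcal P$ contains a real metric \eqref{eq:C} with $F$ proportional to $t^{-2}$. By Lemma~\ref{lem:cubic} we can arrange $Y>0$ and $F=1/(4t^2)$. This metric is $g_*$, with $y=Y$ and $x=r-Y^2$. Consequently, taking real cube roots in the $a_i$,
\[
 a=\sum K_ia_i,\qquad g=\frac{(x+y^2)\,Q}{(\det Q)^2},\qquad Q=\sum K_iQ_i,\qquad K_i\in\R,\quad y>0.
\]
Conversely, each such metric has $\pp(g)=\R w_*$ by Theorem~\ref{thm:models} and Lemma~\ref{lem:killing}. By \eqref{eq:weights}, $w_*$ is essential exactly when at least two of the $K_i$ are non-zero.

Let $\tau$ be a local isometry between two of these metrics. It acts on $\sol$ and takes $w_*$ to a multiple of itself. The eigenvalues in \eqref{eq:weights} force this multiple to be $w_*$, so $\tau$ preserves each line $\R a_i$. Thus $\tau^*g_*=\kappa g_*$ and $\tau^*L=kL$ for some constants, where $L$ is the Benenti tensor of $g_*$ with eigenvalue $y$. As $\tau$ preserves the null directions, $\tau=(\chi(x),ky)$ with $k>0$ and
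\[
 k\chi'\,(\chi+k^2y^2)=\kappa\,(x+y^2).
\]
Comparing powers of $y$ gives $\chi=k^2x$, so $\tau=\tau_k$.

The local isometry classes are therefore the orbits of \eqref{eq:weights}. Along an orbit with $(K_1,K_2)\ne0$, the sum $K_1^2+K_2^2$ decreases strictly from $\infty$ to $0$. So the orbit meets the cylinder $K_1^2+K_2^2=1$ exactly once. Removing the four points on the coordinate axes leaves (C.10).

\subsection{Degree of mobility 2: the normal forms (A.1)--(C.9)}\label{sec:two}

In case (iii) we have $\mathcal P=\sol$, so Lemma~\ref{lem:normal} applies to $g$ itself. Conversely, take any metric as in that lemma whose model is not exceptional. It has an essential projective field by Lemma~\ref{lem:ode}. On every connected open set it has degree of mobility $2$ and $\dim\pp(g)=1$, by Theorem~\ref{thm:models} and Lemma~\ref{lem:killing}.

The germ of such a metric at a point is given by its \emph{data}: the type, the function $f$, the constants $A,B$, and the coordinates $(X,Y)$ or $(r,Y)$ of the point.

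\begin{proposition}\label{prop:iso}
Two such germs are isometric if and only if their data agree up to the following operations.
\begin{enumerate}
\item[(S)] In types A and B: exchange $(X,A)$ with $(Y,B)$.
\item[(R)] In class \textup{(I)} with $\xi=4$: replace $L$ by $1-L$. In class \textup{(III)} with $\lambda=0$: replace $L$ by $-L$.
\end{enumerate}
Operation \textup{(R)} reverses the sign of each constant, with one exception: in class \textup{(I)} it fixes a constant whose eigenvalue lies in $\R\setminus[0,1]$.
\end{proposition}

\begin{proof}
The operations do not change the metric. Conversely, since $\sol$ is a pencil, an isometry takes the Benenti tensor of one germ to $\alpha L+\beta$, where $L$ is that of the other. By Lemma~\ref{lem:normal} this is $L$ up to (R). By Lemma~\ref{lem:cubic} the data then agree up to (S).

Under (R), $F(t)$ becomes $-F(1-t)$ or $-F(-t)$. The last claim follows because $f=\sgn(1-t)\,|t(1-t)|^{3/2}$ or $f=(1+t^2)^{3/2}$ on the real line.
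\end{proof}

This completes the classification. It remains to write the result in the coordinates of Theorem~\ref{thm:main}. Put $\mu=-e^{-3\lambda\pi}$. In the three classes we substitute
\[
\begin{array}{lll}
\text{(I)} & \dfrac X{1-X}=Z, & \dfrac{dX^2}{f(X)}=\dfrac{dZ^2}{|Z|^p\,(1+Z)};\\[10pt]
\text{(II)} & X=1/x, & \dfrac{dX^2}{f(X)}=\dfrac{e^{-3x}dx^2}{x};\\[10pt]
\text{(III)} & X=\cot(x+\theta), & \dfrac{dX^2}{f(X)}=\dfrac{1}{\mu^{m}e^{3\lambda\theta}}\,\dfrac{e^{-3\lambda x}dx^2}{\sin(x+\theta)}\quad\text{for } m\pi<\re x+\theta<(m+1)\pi,
\end{array}
\]
and likewise for $Y$. In type B, read $z$ for $x$ and the principal power $Z^p$ for $|Z|^p$. The substitutions below reach all base points with the indicated signs or in the indicated half-plane. So only these conditions and the constants have to be compared. By Lemma~\ref{lem:reduce}, no exceptional values occur in class (II), or in class (III) with $\lambda>0$.

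\paragraph{Normal forms (A.1).}
Put $\frac X{1-X}=\varrho e^{\xi x}$ and $\frac Y{1-Y}=\varrho he^{\xi y}$. We obtain (A.1) with
\[
 A=\varrho\kappa/\xi^2,\qquad B=-\varepsilon|h|^{-2/\xi}A.
\]
Thus $(\kappa,h,\varepsilon,\varrho)$, with $h\neq0$, corresponds bijectively to $A$, $B$ and the signs of $X(1-X)$ and $Y(1-Y)$. Operation (S) inverts $h$, so we take $|h|\ge1$. For $h=-1$ it reverses $\varrho$, and for $h=1$ it only sends $\kappa$ to $-\varepsilon\kappa$. Operation (R) fixes $h,\varrho$ and sends $(\kappa,\varepsilon)$ to $(-\varrho\kappa,\varepsilon\sgn h)$. This gives the stated sign conditions.

The pencil contains $(e^{\xi x}-he^{\xi y})(e^{2x}dx^2+\varepsilon e^{2y}dy^2)$. This is model (a) with $u=e^x$, $v=\sqrt{-\varepsilon}\,e^y$ and $H=h(-\varepsilon)^{-\xi/2}$. Theorem~\ref{thm:models} gives the excluded values.

\paragraph{Normal forms (A.2).}
Here $(A,B)=(\kappa,-h\kappa)$. The stated range represents each unordered pair of non-zero reals once.

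\paragraph{Normal forms (A.3).}
The $(x,y)$-plane splits into squares indexed by $(m,n)\in\Z^2$, each mapped onto the $(X,Y)$-plane. On such a square
\[
 A=\kappa e^{3\lambda\theta}\mu^m,\qquad B=-h\kappa e^{3\lambda\theta}\mu^n.
\]
So we must represent each unordered pair in $\R^*/\mu^\Z$ once.

For $\lambda>0$, the map $\theta\mapsto e^{3\lambda\theta}$ identifies $\R/2\pi\Z$ with this group. With $\kappa=1$ and $h=-e^{-3\lambda\delta}$, the pair is $\{\theta,\theta-\delta\}$. Every unordered pair on the circle has this form with unique $\delta\in[0,\pi]$. The angle $\theta$ is unique too, except that for $\delta=\pi$ it is determined modulo $\pi$.

For $\lambda=0$ we have $\mu=-1$, so only $\{|A|,|B|\}$ matters and (R) has no effect on it. This gives $\kappa>0$ and $0<h\le1$. Since $H=h^{-2}$, the only exceptional value is $h=1$.

\paragraph{Normal forms (B.4)--(B.6).}
Operation (S) is used up by prescribing the half-plane that contains $X$. We take the upper one in (B.4) and the lower one in (B.5) and (B.6), which gives the stated domains. Where (R) is available, its composite with (S) preserves the half-plane and sends $A$ to $-\bar A$.

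In (B.4), $A=\kappa e^{-2i\varphi/\xi}/\xi^2$. This covers $\CC^*$ once for $\kappa\ne0$ and $0\le\varphi<\pi\xi/2$. The pencil contains $(Z-\bar Z)(dz^2-d\bar z^2)$, a multiple of model (a) with $H=C^{-2}$, which gives the excluded values. For $\xi=4$ these are $\varphi=0,\pi$, and on the remaining values $A\mapsto-\bar A$ acts by $\varphi\mapsto2\pi-\varphi$.

In (B.5), $A=\kappa C$. This covers $\CC^*$ once for $\kappa\ne0$ and $0\le\varphi<\pi$.

In (B.6), $A=\kappa Ce^{3\lambda\theta}\mu^m$ on the $m$-th half-strip, which is mapped onto the slit half-plane. So we must represent each class of $\CC^*/\mu^\Z$ once. For $\lambda>0$, multiplication by $\mu$ shifts $(\varphi,\theta)$ by $(\pi,-\pi)$, so $[0,\pi)\times[0,2\pi)$ with $\kappa=1$ is a fundamental domain. For $\lambda=0$, the maps $A\mapsto-A$ and $A\mapsto-\bar A$ leave $\kappa>0$ and $0\le\varphi\le\pi/2$. Since $H=C^4$, the exceptional values are the two endpoints.

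\paragraph{Normal forms (C.7)--(C.9).}
The metric $\hat g=(x+y^{1/\xi})\,dx\,dy$ has $F=\xi^2y^p$ with respect to the tensor $\hat L$ of Proposition~\ref{prop:dini}. Formula (C.7) is $-2\kappa\,\hat g_{\hat L-\varrho}$. Applying Lemma~\ref{lem:cubic} along
\[
 y\ \mapsto\ y-\varrho\ \mapsto\ -\frac1{y-\varrho}\ \mapsto\ Y=\frac y{y-\varrho}
\]
gives class (I) with $\frac Y{1-Y}=-\varrho y$ and $A=-2\kappa/\xi^2$. Thus $(\kappa,\varrho)$ corresponds bijectively to $A$ and the sign of $Y(1-Y)$. Operation (R) sends $\kappa$ to $\varrho\kappa$. The exceptional values are $\xi=1$ and $\xi=\frac12$.

In (C.8) and (C.9) we have $F=(\Upsilon')^{-2}/\kappa$ in the variable $y$, and we put $Y=-y$. Then (C.8) has class (II) with $A=-\kappa\sgn Y$, and (C.9) has class (III) with $A=-\kappa e^{3\lambda\pi/2}$. In both cases each set of data arises from exactly one $\kappa\ne0$. For $\lambda=0$, operation (R) reverses $\kappa$. There are no exceptional values.

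\medskip
Finally, the field stated for (C.7) is a homothety of $\hat g$, and hence projective for $g$. In the other eight families the stated field is a constant multiple of the one in Lemma~\ref{lem:ode}. For (C.8) and (C.9), apply that lemma in the variable $y$, with $(q,\ell)=(y^2,\,3y+3)$ and $(1+y^2,\,3y+3\lambda)$. This completes the proof of Theorem~\ref{thm:main}. \qed

\end{document}
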